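\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\real}{\mathbb{R}}
\newcommand{\integer}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Scattering rigidity of simple surfaces without knot theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering data of a surface with boundary record where, and in which
direction, each entering geodesic comes out. The lens data also record its
length. Wen proved, by constructing knot invariants, that a surface with the
scattering data of a simple surface has its lens data too. By the theorem of
Pestov and Uhlmann, the two surfaces are then isometric. We give a short
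elementary proof of Wen's result. It consists of sliding the geodesics normal
to the boundary across one geodesic that is almost tangent to it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invisible lenses}
A light ray entering the invisible Eaton lens (see \cite[Section 1.1]{Wen})
loops once around the center and leaves along its original line. An observer
who sees directions but has no clock cannot tell this lens from a flat disk.
The price is a singularity of the refractive index at the center.

\begin{ques}\label{ques}
Can a smooth surface imitate a flat disk in this way without being one?
\end{ques}

Wen \cite{Wen} showed that it cannot, and proved the same for every simple
surface. The purpose of this paper is to give a simpler proof.

\subsection{Scattering data and lens data}
Surfaces will be smooth, connected and compact (see Remark~\ref{rem:compact}
about compactness). They need not be orientable. For a Riemannian surface $M$
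with boundary, let $\Omega M$ be the unit tangent bundle, $\nu$ the inward
unit normal, and $\partial_+\Omega M$ the set of unit vectors $X$ at boundary
points with $\langle X,\nu\rangle>0$.

Given such an $X$, follow the geodesic $\gamma_X$ with initial velocity $X$
up to its first return to $\partial M$. If it does return, we call it a
\emph{chord}, and write $\tau_M(X)$ for its length and $\alpha_M(X)$ for its
final velocity.

An isometry $h:\partial M\to\partial N$ identifies the unit vectors of $M$ and
$N$ at boundary points: tangential parts are matched by $h_*$, and inward
normals with each other. We always make this identification.

\begin{defn}
$M$ and $N$ have the same \emph{scattering data} if $\alpha_M=\alpha_N$, and
the same \emph{lens data} if moreover $\tau_M=\tau_N$. The surface $M$ is
\emph{scattering rigid} if, whenever $N$ and $h$ give the same scattering
data, $h$ extends to an isometry $M\to N$.
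\end{defn}

\subsection{Simple surfaces}
\begin{defn}
$M$ is \emph{simple} if it has strictly convex boundary and no conjugate
points, and any two boundary points are joined by exactly one minimizing
geodesic.
\end{defn}

We use the following standard properties of a simple surface; see
\cite[Chapter 3]{PSU}.
\begin{itemize}
\item[(S1)] $M$ is a disk, and any two of its points are joined by a unique
geodesic. Every $\gamma_X$ is a minimizing chord that ends transversally to
$\partial M$. Taking endpoints is a diffeomorphism from $\partial_+\Omega M$
onto the set of ordered pairs of distinct boundary points.
\item[(S2)] If $X$ tends to a vector $X_0$ tangent to $\partial M$, then
$\tau_M(X)\to0$ and $\alpha_M(X)\to X_0$.
\end{itemize}

Michel \cite{Michel} conjectured that a simple manifold is determined by the
distances between its boundary points. In dimension two this is known.

\begin{thm}[Pestov--Uhlmann {\cite[Theorem 1.1]{PU}}]\label{thm:pu}
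If two simple metrics $g_1,g_2$ on a surface $M$ have the same distance
function on $\partial M\times\partial M$, then $g_2=\psi^*g_1$ for a
diffeomorphism $\psi$ of $M$ fixing $\partial M$ pointwise.
\end{thm}

Here is the theorem we reprove. It answers Question~\ref{ques}.

\begin{thm}[Wen \cite{Wen}]\label{thm:main}
Every simple Riemannian surface is scattering rigid.
\end{thm}

As in \cite{Wen}, Theorem~\ref{thm:pu} is the last step, and the work lies in
recovering the lengths.

\begin{thm}[Wen \cite{Wen}]\label{thm:lens}
If $M$ is a simple surface and $N$ has the same scattering data, then $N$ has
the same lens data.
\end{thm}

The difficulty is that nothing is assumed about the topology, the trapped
geodesics, the conjugate points or the boundary curvature of $N$. A very short
chord of $M$ might correspond to a long, almost closed chord of $N$, as it
does in the Eaton lens. Wen excludes this by closing such a chord up to a knot
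in the projectivized tangent bundle. He shows that the knot is trivial by
compressing a torus, and that it is nontrivial by means of a family of knot
invariants built for the purpose.

\begin{rem}
Croke and Wen \cite{CW} extended Theorem~\ref{thm:lens} to surfaces $M$ with
no conjugate points and no trapped geodesics, under a generic condition on the
boundary curvature. Our proof extends in another direction: it keeps the
strictly convex boundary and allows conjugate points
(Remark~\ref{rem:conjugate}).
\end{rem}

\subsection{Scheme of the proof}
In Section~\ref{sec:topology} we show that $\tau_N-\tau_M$ is a constant
$L\ge0$ and that $N$ is a disk. The direction of a chord of $N$ can then be
followed by a real-valued angle. In Section~\ref{sec:turning} we reverse the
chords to see that they make no extra turns.

The main step is in Section~\ref{sec:sliding}. We fix a chord $\sigma$ that is
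almost tangent to the boundary, and slide the normal chords around
$\partial N$. Distinct geodesics are never tangent, so the angle at a crossing
with $\sigma$ cannot leave the interval $(0,\pi)$. But the normal chords gain
$2\pi$ in angle with each circuit, so there is a last crossing with angle in
$(0,\pi)$. It has to be at an end of $\sigma$. This stops the initial part of
$\sigma$ from running past its own endpoint, and $L=0$ follows.
Appendix~\ref{sec:appendix} contains the routine check that
Theorem~\ref{thm:pu} then applies to $N$.

The preparatory ideas are not new. The use of the first variation goes back to
\cite{Michel}. The double cover in Proposition~\ref{prop:disk} is Wen's way of
excluding the M\"obius strip \cite[Section 2]{Wen}; we observe that it excludes
all other surfaces at once. Proposition~\ref{prop:turning} is a numerical form
of his reversal argument \cite[Section 4]{Wen}, and our crossing angle is
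analogous to his type of a crossing. That crossings of geodesics persist under
deformation is classical; see for instance \cite{Angenent}. The new step is
Proposition~\ref{prop:sliding}, which replaces all the knot theory and
three-dimensional topology. No result of \cite{Wen} or \cite{CW} is assumed.

\section{Lengths and topology of $N$}\label{sec:topology}

From now on $M$ is simple and $N$ has the same scattering data. In particular
$\partial N$ is a circle, and every $X\in\partial_+\Omega N$ starts a chord of
$N$ that ends transversally at a different boundary point.

\begin{prop}\label{prop:L}
The function $\tau_N$ is smooth, and $\tau_N=\tau_M+L$ for a constant $L\ge0$.
Its infimum is $L$ and is not attained.
\end{prop}

\begin{proof}
A chord meets the boundary only at its ends, and transversally there, so
$\tau_N$ is smooth by the implicit function theorem. Let $X_u$ be a smooth
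path in $\partial_+\Omega N$, and let $p(u)$ and $q(u)$ be the initial and
final points of its chords. The first variation formula reads
\[
\frac{d}{du}\tau(X_u)=\langle\alpha(X_u),q'(u)\rangle-\langle X_u,p'(u)\rangle ,
\]
and the right side is the same in $M$ and $N$. As $\partial_+\Omega N$ is
connected, $\tau_N-\tau_M$ is constant. The rest follows from $\tau_N>0$,
$\tau_M>0$ and $\inf\tau_M=0$.
\end{proof}

\begin{prop}\label{prop:disk}
$N$ is a disk.
\end{prop}

\begin{proof}
Otherwise, capping $\partial N$ with a disk gives a closed surface other than
the sphere, which has a connected double cover. Removing the two lifts of the
cap leaves a connected double cover of $N$ with two boundary circles.

A shortest curve between these circles meets the boundary only at its ends, so
it is a geodesic orthogonal to both. Thus some chord of $N$ has lifts that join
different circles. By continuity and the connectedness of
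$\partial_+\Omega N$, every chord has this property. The shortest curve
therefore projects to a shortest chord, contrary to Proposition~\ref{prop:L}.
\end{proof}

\begin{rem}\label{rem:compact}
Compactness of $N$ was not used in Proposition~\ref{prop:L}, and it follows
from the other hypotheses. Let $q$ lie outside a thin collar of constant width,
at distance $r$ from $\partial N$. Let $\gamma$ be the chord that leaves
$\partial N$ orthogonally and crosses the inner edge of the collar at a point
nearest to $q$. The continuation argument in the proof of the Hopf--Rinow
theorem gives $d(\gamma(t),q)=r-t$ as long as $t\le r$ and $\gamma(t)$ is
defined. This equation cannot hold at the final point of $\gamma$, which is on
$\partial N$. Hence $\gamma(r)=q$. So $N$ is the union of the chords that start
orthogonally, and this union is compact.
\end{rem}

\section{Turning of geodesics}\label{sec:turning}

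Scale both metrics so that the boundary has length $2\pi$. Orient $N$, and let
$c:\real\to\partial N$ be a positively oriented unit speed parametrization.
For $x\in\real$ and $\theta\in(0,\pi)$, let $\gamma_{x,\theta}$ be the chord of
$N$ leaving $c(x)$ with velocity $\cos\theta\,c'(x)+\sin\theta\,\nu$, and let
$\tau=\tau(x,\theta)$ be its length. It arrives at a point $c(y)$ with velocity
$\cos\theta^*\,c'(y)-\sin\theta^*\,\nu$, where
\[
y=y(x,\theta)\in(x,x+2\pi),\qquad \theta^*=\theta^*(x,\theta)\in(0,\pi).
\]
The smooth functions $y$ and $\theta^*$ are the same as those of $M$. In $M$, a
chord with small $\theta$ is short and ends just ahead of its starting point,
so by (S2)
\begin{equation}\label{eq:limit}
y(0,\theta)\to0\quad\text{and}\quad\theta^*(0,\theta)\to0
\qquad\text{as }\theta\to0 .
\end{equation}

The tangent to the boundary of a disk makes one full turn. Rotating $c'(x)$
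through $-x$ therefore gives a field of degree zero along $\partial N$, which
extends to a unit vector field $E$ on $N$. We measure directions by their angle
from $E$. Thus $c'(x)$ has angle $x$ modulo $2\pi$.

Let $\Theta_{x,\theta}(t)\in\real$ be the angle of $\gamma_{x,\theta}'(t)$,
chosen continuously in $(x,\theta,t)$ with
\[
\Theta_{x,\theta}(0)=x+\theta .
\]
Note that $\Theta_{x+2\pi,\theta}=\Theta_{x,\theta}+2\pi$.

\begin{prop}\label{prop:turning}
$\Theta_{x,\theta}(\tau)=y-\theta^*$.
\end{prop}

\begin{proof}
Both sides are angles of the final velocity. Hence
$\Theta_{x,\theta}(\tau)=y-\theta^*+2\pi k$ for an integer $k$, which by
continuity is the same for all chords. The total change of angle along
$\gamma_{x,\theta}$ is then
\[
(y-\theta^*+2\pi k)-(x+\theta).
\]
The reversed chord has initial data $(y,\pi-\theta^*)$ and final data
$(x+2\pi,\pi-\theta)$. The total change of angle along it is
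\[
\bigl(x+2\pi-(\pi-\theta)+2\pi k\bigr)-(y+\pi-\theta^*).
\]
These two changes are opposite, and their sum is $4\pi k$. So $k=0$.
\end{proof}

In the Eaton lens, by contrast, $k$ jumps from $1$ to $-1$ as the ray passes
over the singular center.

\section{Geodesics almost tangent to the boundary}\label{sec:sliding}

Write $\gamma_x=\gamma_{x,\pi/2}$ for the \emph{normal chords}, and
$\Theta_x=\Theta_{x,\pi/2}$. By periodicity there is $\varepsilon\in(0,\pi/2)$
such that
\begin{equation}\label{eq:eps}
\varepsilon\le\theta^*(x,\pi/2)\le\pi-\varepsilon\qquad\text{for all }x\in\real .
\end{equation}
Using \eqref{eq:limit}, take any $\theta$ so small that $\theta<\varepsilon$
and $\theta^*(0,\theta)<\varepsilon$. Put $\sigma=\gamma_{0,\theta}$ and
$\Phi=\Theta_{0,\theta}$.

\begin{defn}
A \emph{crossing} is a triple $(x,t,s)\in\real^3$ with $\gamma_x(t)=\sigma(s)$,
endpoints of the chords included. Its \emph{angle} is the real number
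$\omega=\Theta_x(t)-\Phi(s)$.
\end{defn}

At every crossing,
\begin{equation}\label{eq:transverse}
\omega\notin\pi\integer .
\end{equation}
Indeed, two chords that are tangent somewhere coincide up to direction. But
$\gamma_x$ is orthogonal to the boundary at its start, and $\sigma$ is
orthogonal to it at neither end.

\begin{prop}\label{prop:sliding}
Every crossing with $0<\omega<\pi$ satisfies $x\le y(0,\theta)$.
\end{prop}

\begin{proof}
Let $Z$ be the set of these crossings. It contains $(0,0,0)$. By
\eqref{eq:transverse} it is also the set of crossings with $0\le\omega\le\pi$,
so it is closed. The quantities $t$ and $\Theta_x(t)-x$ are bounded, by
periodicity in $x$, and so are $s$ and $\Phi(s)$. Hence $x$ is bounded on $Z$,
and $Z$ is compact. Choose $(x,t,s)\in Z$ with $x$ as large as possible.

Suppose that the point $\gamma_x(t)=\sigma(s)$ is interior to $N$. The two
chords are transverse there, so by the implicit function theorem the crossing
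persists when $x$ is increased slightly. Its angle stays in $(0,\pi)$, which
contradicts the choice of $x$.

The point is therefore on $\partial N$, and is an endpoint of both chords.
Write it as $c(v)$, with $v=0$ if it is the start of $\sigma$ and
$v=y(0,\theta)$ if it is the end. In the first case $\Phi(s)=v+\theta$. In the
second, $\Phi(s)=v-\theta^*(0,\theta)$ by Proposition~\ref{prop:turning}. In
both cases $|\Phi(s)-v|<\varepsilon$, and so
\begin{equation}\label{eq:window}
-\varepsilon<\Theta_x(t)-v<\pi+\varepsilon .
\end{equation}
Modulo $2\pi$, the middle term is the angle from $c'(v)$ to $\gamma_x'(t)$. At
the final point of $\gamma_x$ this angle would lie in
$[-\pi+\varepsilon,-\varepsilon]+2\pi\integer$ by \eqref{eq:eps}, which
\eqref{eq:window} excludes. Hence $t=0$. Now $c(x)=c(v)$, so
$x-v\in2\pi\integer$. Since $\Theta_x(0)=x+\pi/2$, inequality
\eqref{eq:window} gives $|x-v|<\pi$. Thus $x=v\le y(0,\theta)$.
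\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Suppose that $L>0$. Choose $\delta\in(0,L)$ so small that
$(x,t)\mapsto\gamma_x(t)$ is a diffeomorphism from
$(\real/2\pi\integer)\times[0,\delta]$ onto the collar of points within distance
$\delta$ of $\partial N$. The chord $\sigma$ is longer than $\delta$, however
small $\theta$ is. So we can write
\[
\sigma(s)=\gamma_{x(s)}(t(s)),\qquad 0\le s\le\delta,
\]
with smooth real functions $x(s)$ and $t(s)$ that vanish at $s=0$. This is a
continuous path of crossings. Its angle starts at $\pi/2-\theta$, so by
\eqref{eq:transverse} it stays in $(0,\pi)$. Proposition~\ref{prop:sliding}
gives $x(s)\le y(0,\theta)$.

On the other hand $x'(0)=\cos\theta$, and the geodesic equation on the compact
collar gives $|x''|\le C$, with $C$ independent of $\theta$. Therefore
\[
s\cos\theta-\tfrac12Cs^2\le x(s)\le y(0,\theta),\qquad 0\le s\le\delta .
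\]
Letting $\theta\to0$ and using \eqref{eq:limit}, we get $s\le\frac12Cs^2$ for
all $s\in[0,\delta]$. This is false for small $s>0$. Hence $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:lens} and Lemma~\ref{lem:simple}, the surface $N$ is simple
and has the same boundary distances as $M$. Both are disks, so $h$ extends to a
diffeomorphism $F:M\to N$. Theorem~\ref{thm:pu} gives a diffeomorphism $\psi$
fixing $\partial M$ pointwise with $g_M=\psi^*F^*g_N$. Then $F\circ\psi$ is an
isometry extending $h$.
\end{proof}

\begin{rem}\label{rem:conjugate}
Theorem~\ref{thm:lens} holds for any Riemannian disk $M$ with strictly convex
boundary and no trapped geodesics. Chords still end transversally and (S2)
still holds, so Section~\ref{sec:topology} is unchanged. A chord may now end
where it starts, so we define $y$ as the continuous lift of the exit point that
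satisfies \eqref{eq:limit}. Then $y(0,\theta)>0$ for small $\theta$.

In the proof of Proposition~\ref{prop:turning}, the reversed chord now ends at
$x+2\pi m$, for a constant integer $m$ determined by the scattering data. The
computation gives $2k=1-m$. It applies to $M$ as well, so $k$ is the same in
$M$ and $N$. In $M$, the change of angle along $\gamma_{0,\theta}$ tends to $0$
with $\theta$, so $k=0$. The proofs of Proposition~\ref{prop:sliding} and
Theorem~\ref{thm:lens} then apply as written.
\end{rem}

\appendix
\section{Simplicity is determined by the lens data}\label{sec:appendix}

Theorem~\ref{thm:pu} requires both metrics to be simple. We include the
standard verification for completeness.

\begin{lem}\label{lem:simple}
If $M$ is simple and $N$ has the same lens data, then $N$ is simple and has the
same boundary distances as $M$.
\end{lem}

\begin{proof}
\emph{Convexity.} Let $\rho$ be the distance to $\partial N$, and put
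$f=\rho\circ\gamma_{x,\theta}$. As $\theta\to0$ we have $\tau\to0$, so $f$ is
smooth for small $\theta$. Since $f(0)=f(\tau)=0$ and $f'(0)=\sin\theta$,
Taylor's formula gives $f''=-2\sin\theta/\tau$ somewhere in $(0,\tau)$. Hence
the geodesic curvature of $\partial N$ at $c(x)$ is
\[
-\operatorname{Hess}\rho\,(c'(x),c'(x))
=\lim_{\theta\to0}\frac{2\sin\theta}{\tau(x,\theta)} .
\]
The same formula holds in $M$, so $\partial N$ is strictly convex.

\emph{Distances.} By strict convexity, shortest curves in $N$ are geodesics,
and those between distinct boundary points are chords. By (S1) and the equality
of lens data, two such points are joined by exactly one chord of $N$, and its
length is their distance in $M$. So each chord of $N$ is the unique shortest
curve between its ends, and the boundary distances agree.

\emph{No trapped geodesics.} Let $K\subset\Omega N$ consist of the vectors
tangent to a chord or to $\partial N$. It is compact, because $\tau$ extends
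continuously by $0$ to $\theta=0,\pi$. Embed $N$ in a closed Riemannian surface.
By strict convexity, $K$ is the set of vectors in $\Omega N$ whose geodesic
leaves $N$ in backward time, so $K$ is also open. Thus $K=\Omega N$. Every
nonconstant geodesic segment in $N$ is therefore part of a chord, and so is the
unique shortest curve between its ends. In particular any two points are joined
by a unique geodesic, as the definition of simplicity in \cite{PU} requires.

\emph{No conjugate points.} A chord is minimizing, so only its two ends could
be conjugate along it. The Jacobi field $J=\partial_\theta\gamma_{x,\theta}$
spans the normal Jacobi fields that vanish at $t=0$. Differentiating
$\gamma_{x,\theta}(\tau)=c(y)$ gives
\[
J(\tau)+(\partial_\theta\tau)\,\gamma_{x,\theta}'(\tau)=(\partial_\theta y)\,c'(y).
\]
Here $\partial_\theta y\ne0$ by (S1), and $c'(y)$ is transverse to the chord.
So $J(\tau)\ne0$, and the ends are not conjugate.
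\end{proof}

\end{document}
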